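\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Diff}{Diff}

\title{On the Bernardi--Ranestad bound for the cactus rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Bernardi and Ranestad that the cactus rank of a form is at most the dimension of the space of partials of any dehomogenisation, hence at most $2n+2$ for a cubic in $n+1$ variables. Once one variable is allowed negative exponents, the annihilator of the form is itself the ideal of the required scheme. We also give an elementary proof that the general reducible cubic has cactus rank and smoothable rank $n+2$ when $n>1$.
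\end{abstract}

\section*{Introduction}

The \emph{cactus rank} $cr(F)$ of a form $F\in\CC[x_0,\ldots,x_n]$ of degree $d$ is the least length of a finite subscheme of $\PP^n$ whose homogeneous ideal annihilates $F$. Admitting only smoothable schemes gives the \emph{smoothable rank} $sr(F)$. Admitting only reduced ones gives the \emph{rank} $r(F)$, the least $r$ for which $F$ is a sum of $r$ powers of linear forms. The cactus rank appears as scheme length in \citep{IK}, and owes its present name to the cactus varieties of \citep{BB}.

\citet[Theorem 3]{BR} bounded $cr(F)$ by the dimension of the space of partials of a dehomogenisation $F_l$, and so showed that a general form can have cactus rank below its rank. The proofs known to us define an affine scheme by the annihilator of $F_l$, and then need a lemma to show that its homogeneous ideal annihilates $F$. In \citep[Lemma 2]{BR} and \citep[Section 4]{BJMR} the lemma comes from comparing contraction before and after homogenisation. The shortest version we know is the affine apolarity criterion of \citet{BRF}, cf.\ also \citep{BBM}. It reduces to degree $d$ by the apolarity lemma, turns $F$ into a functional on affine polynomials of degree at most $d$, extends that functional, and takes the kernel of its Hankel operator.

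Our proof, given as Theorem \ref{bound}, does without this lemma. The annihilator of $F$ is not saturated, because every variable acts nilpotently on $F$. We let one variable act invertibly instead. The new annihilator is then saturated and contained in the old one by construction, and it only remains to read off its Hilbert function. No ideal is homogenised, and neither duality nor the apolarity lemma is used. The resulting scheme and the final count of partials are those of Bernardi and Ranestad; the simplification lies in how the scheme is obtained.

In Section \ref{cubics} we reprove their theorem on cubics \citep[Theorem 4]{BR}. For reducible cubics, a collision of $n$ points with a double point takes the place of their elliptic normal curve, and a normal form makes their semicontinuity argument unnecessary.

The idea closest to ours is a suggestion of Boij, recorded in \citep[Remark 1]{BR}: multiply $F$ by a suitable power of $l$, take one graded piece of the annihilator, and saturate. Homogenisation of the inverse systems of finite schemes is studied in general in \citep{CI}. The bound has been extended to multihomogeneous forms in \citep{BBG} and to toric varieties in \citep{G}. Its consequences for lower bounds on border rank are explained in \citep{B}.

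\section{Apolar subschemes from negative exponents}\label{apolar}

Let $T=\CC[y_0,\ldots,y_n]$ act on $S=\CC[x_0,\ldots,x_n]$ by $y_i=\partial/\partial x_i$. We use the basis of divided power monomials
\[
x^{[\alpha]}=x_0^{[\alpha_0]}\cdots x_n^{[\alpha_n]},\qquad x_i^{[a]}=x_i^a/a!,
\]
in which the action is \emph{contraction}: $y_i$ lowers $\alpha_i$ by one if $\alpha_i>0$, and kills the monomial if $\alpha_i=0$. The annihilator of $F\in S$ is written $F^\perp$, and $T$ is the homogeneous coordinate ring of $\PP^n=\PP(S_1)$.

\begin{defn}
Let $F$ be a nonzero form. We call $\Gamma\subset\PP^n$ \emph{apolar} to $F$ when its saturated ideal satisfies $I_\Gamma\subset F^\perp$. The least length of a finite apolar scheme is $cr(F)$. The least length of one that is smoothable, i.e.\ a flat limit of reduced schemes, is $sr(F)$.
\end{defn}

Given a nonzero linear form $l$, complete it in any way to a basis of $S_1$, and rename the coordinates so that $l=x_0$. The \emph{dehomogenisation} $F_l$ is obtained by erasing the factor $x_0^{[\alpha_0]}$ from each monomial of $F$. Its space of partials is
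\[
\Diff(F_l)=\langle\, m(F_l)\mid m \text{ a monomial in } y_1,\ldots,y_n\,\rangle ,
\]
where $m=1$ is included. Finally, set
\[
N_d=\begin{cases}
2\binom{n+k}{k} & \text{if } d=2k+1,\\[3pt]
\binom{n+k}{k}+\binom{n+k+1}{k+1} & \text{if } d=2k+2.
\end{cases}
\]

\begin{thm}[Bernardi--Ranestad]\label{bound}
For every nonzero form $F\in S$ of degree $d\geq1$ and every nonzero $l\in S_1$,
\[
cr(F)\leq\dim\Diff(F_l)\leq N_d .
\]
\end{thm}

\begin{proof}
Enlarge $S$ to the graded vector space $\widetilde S$ with basis the symbols $x^{[\alpha]}$, where $\alpha_1,\ldots,\alpha_n\geq0$ and $\alpha_0$ is any integer. Let $y_1,\ldots,y_n$ act by contraction, and let $y_0$ \emph{always} lower $\alpha_0$ by one. These operators commute and have degree $-1$, so they define an action $*$ of $T$ on $\widetilde S$ and a homogeneous ideal
\[
I=\{G\in T\mid G*F=0\}.
\]
Since $G(F)$ is the part of $G*F$ with $\alpha_0\geq 0$, we have $I\subset F^\perp$. Since $y_0$ acts injectively, $y_0G\in I$ implies $G\in I$, so $I$ is saturated. Thus $I$ is the ideal of a scheme $\Gamma$ apolar to $F$.

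Now $(T/I)_j\cong T_j*F\subset\widetilde S_{d-j}$. Erasing $x_0^{[\alpha_0]}$ is injective on $\widetilde S_{d-j}$, where the other exponents determine $\alpha_0$, and it takes $(y_0^a m)*F$ to $m(F_l)$ for each monomial $m$ in $y_1,\ldots,y_n$. Hence $(T/I)_j\cong\Diff(F_l)$ for all $j\geq d$, so $\Gamma$ is finite of length $\dim\Diff(F_l)$.

For the second inequality, there are $\binom{n+k}{k}$ monomials $m$ of degree at most $k$. All the others take $F_l$ into the space of polynomials in $x_1,\ldots,x_n$ of degree at most $d-k-1$, which has dimension $N_d-\binom{n+k}{k}$.
\end{proof}

\begin{rmk}
The scheme $\Gamma$ is the one called $\Gamma(F_l)$ in \citep{BR}. A different scheme cannot be expected in general, since in their Example 1 it is the only apolar scheme of its length. The formula for $G(F)$ in the proof of their Lemma 2 becomes $G*F$ if one retains the terms with a negative power of $l$. Our last paragraph is their count, in the form used by \citet{G}.
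\end{rmk}

\begin{rmk}
We follow the May 2024 version of \citep{BR}, which adopts contraction after a correction by Jelisiejew. This convention is needed for the first inequality. In ordinary monomials, let
\[
F=x_1^4+12x_0x_1^2x_2+12x_0^2x_2^2,\qquad f=F(1,x_1,x_2).
\]
Then $y_2(f)=y_1^2(f)$, so $f$ and its derivatives span a space of dimension $5$. But the six second derivatives of $F$ are independent, so an apolar scheme lies on no conic and $cr(F)\geq6$.
\end{rmk}

The comparison with the rank takes only a parameter count.

\begin{cor}\label{gap}
If $n\geq8$ and $d\geq3$, a general form $F\in S_d$ has $cr(F)<r(F)$.
\end{cor}

\begin{proof}
Sums of $r$ powers of linear forms depend on $r(n+1)$ parameters, so $(n+1)\,r(F)\geq\binom{n+d}{d}$ for general $F$. It therefore suffices to show that
\[
(n+1)N_d<\binom{n+d}{d}.
\]
For $d=3$ this reads $12(n+1)<(n+2)(n+3)$, which holds for $n\geq8$. Passing from $d$ to $d+1$ multiplies the right side by $1+\frac{n}{d+1}$. It multiplies the left side by the same factor if $d$ is odd, and by the smaller factor $1+\frac{n}{n+d}$ if $d$ is even.
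\end{proof}

\section{General and reducible cubic forms}\label{cubics}

For cubics the bound of Theorem \ref{bound} is $N_3=2n+2$. A reducible cubic has a much shorter apolar scheme, which we now write down and smooth.

Let $n>1$ and let $F=lQ$ be a general reducible cubic, so that both the quadric $Q$ and its restriction to $l=0$ are nondegenerate. Completing squares gives coordinates with $l=x_0$ and $Q=cx_0^2+x_1^2+\cdots+x_n^2$, where $c\neq0$. After rescaling the variables,
\[
F=\tfrac16x_0^3+\tfrac12x_0(x_1^2+\cdots+x_n^2).
\]
From here on $i,j$ denote distinct indices in $\{1,\ldots,n\}$. The second partials are
\begin{equation}\label{second}
y_0^2(F)=y_i^2(F)=x_0,\qquad y_0y_i(F)=x_i,\qquad y_iy_j(F)=0 .
\end{equation}
So $F^\perp$ contains the ideal $J$ generated by all $y_iy_j$ and $y_i^2-y_j^2$. These generators do not involve $y_0$, so $J$ is saturated and defines an apolar scheme $Z$. As $J$ contains every cubic monomial in $y_1,\ldots,y_n$, the scheme $Z$ is supported at the origin of the chart $y_0=1$. Its coordinate ring is spanned by $1,y_1,\ldots,y_n,y_1^2$, so its length is at most $n+2$.

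For $t\neq0$, let $Z_t$ consist of the $n$ points $(t,0,\ldots,0),\ldots,(0,\ldots,0,t)$ of this chart, together with the length two subscheme of the line $y_1=\cdots=y_n$ at the origin. Then $Z_t$ is smoothable of length $n+2$, and it lies on the quadrics
\[
y_iy_j,\qquad (y_i-y_j)(y_i+y_j-ty_0).
\]
At $t=0$ these are the generators of $J$. The flat limit of $Z_t$ is therefore a subscheme of $Z$ of length $n+2$, so it equals $Z$. Hence $Z$ is smoothable of length $n+2$. Smoothability of such schemes is well known, and explicit deformations of wider classes are given in \citep{CEVV} and \citep[Section 4]{CENR}.

\begin{thm}[Bernardi--Ranestad]\label{cubic}
Every nonzero cubic $F\in S$ has $cr(F)\leq2n+2$, and for $n\geq8$ this bound is less than the rank of a general cubic. If $n>1$ and $F$ is a general reducible cubic, then
\[
cr(F)=sr(F)=n+2 .
\]
\end{thm}

\begin{proof}
The first sentence follows from Theorem \ref{bound} and the proof of Corollary \ref{gap}. In the reducible case, the scheme $Z$ gives $cr(F)\leq sr(F)\leq n+2$.

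Suppose that an apolar scheme $\Gamma$ has length at most $n+1$. Then $(I_\Gamma)_2$ has codimension at most $n+1$ in $T_2$. It is contained in $F^\perp_2$, which has codimension exactly $n+1$ by \eqref{second}, so the two spaces coincide. In particular $\Gamma$ lies on the quadrics $y_1y_2$ and $y_i^2-y_0^2$ for all $i$. At a common zero all coordinates would have the same square and one of them would vanish. So $\Gamma$ is empty and $I_\Gamma=T$, which contradicts $I_\Gamma\subset F^\perp$.
\end{proof}

By contrast, the general reducible cubic has rank at least $2n$, as Bernardi and Ranestad note on the basis of \citep[Theorem 1.3]{LT}. They also conjecture that the general cubic has cactus rank exactly $2n+2$ for $n\geq8$. That calls for a lower bound, which the arguments above do not address.

\end{document}
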